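\documentclass[singlecolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\cl}{{\rm cl}}

\begin{document}
\begin{frontmatter}

\title{A Ceiling on the Spectral Index of Running Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model Higgs field can drive inflation if it couples strongly to curvature. Numerical studies have disagreed on whether quantum corrections raise or lower the spectral index, and tuned inflection points have remained a possible route to large values. Here we treat the question analytically. The answer depends on a scale $V_c^{1/4}$, set by the position and curvature of the minimum of the effective quartic coupling. Within slow roll, for running of the Standard Model shape and a Jordan frame cutoff, we prove that $V_c^{1/4}\geq3.6\times10^{16}$\,GeV and $r\leq0.04$ force both $n_s$ and $r$ below their classical values ($n_s<0.968$ for $N=60$ e-foldings). This holds however the coupling is tuned, and for any positive $\mathcal R^2$ term. For a family of cutoffs joining the Jordan and Einstein frames we obtain $n_s<1-1.65/N$. Published calculations give $V_c^{1/4}\approx6\times10^{16}$\,GeV at the critical top mass. A large-$N$ solution shows that a rise in $n_s$ becomes possible below about $2\times10^{16}$\,GeV.
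\end{abstract}
\end{frontmatter}

\section{Introduction}

Inflation accounts for the nearly scale invariant fluctuations seen in the microwave background, but the field responsible has not been identified. The sharpest clue is the spectral index. A recent combination of microwave background and galaxy data gives $n_s=0.9726\pm0.0028$ \cite{SPT}, somewhat above the prediction of the simplest plateau potentials, while the tensor to scalar ratio obeys $r<0.036$ \cite{BK}.

The most economical candidate is the Higgs field $\phi$, coupled non-minimally to gravity \cite{Salopek,BS}. In units with $\mpl=2.435\times10^{18}\,{\rm GeV}=1$, we consider
\beq
\mathcal L=\tfrac12(1+\xi\phi^2)\mathcal R+\kappa\mathcal R^2-\tfrac12(\partial\phi)^2-\tfrac14\lambda(\mu)\phi^4,
\qquad \mu^2=\frac{\phi^2}{1+a\xi\phi^2},
\label{lag}
\eeq
with $\xi\gg1$. Here $\lambda$ is the \emph{effective} quartic coupling, which includes wave-function renormalization and finite loop terms. The cutoff is constant in the Jordan frame for $a=0$ and in the Einstein frame for $a=1$ \cite{BMS,HKNO}. The original model has $\kappa=0$. A term with $\kappa>0$ is generated by Higgs loops and can restore perturbative unitarity \cite{Ema,GT}.

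Ref.~\cite{BKS} pointed out that loops can shift $n_s$ appreciably. De Simone, Hertzberg and Wilczek \cite{DHW} then ran the couplings at two loops, with $a=\kappa=0$, and found $n_s$ rising towards $0.98$ as the Higgs mass approaches the stability bound. Ref.~\cite{BMS} found it falling. Later numerical work refined the running \cite{Allison,Salvio} and uncovered a critical regime with an inflection point \cite{BScrit,HKOP}. For $a=1$, the corrections on the plateau cancel at leading order \cite{FP}.

The work closest to ours is that of McDonald \cite{McDonald}, who finds $n_s$ at or below its classical value at a set of sampled parameter values. He leaves aside tuned inflection points, noting that they can give a large $n_s$. Masina \cite{Masina} showed that an inflection point preceding the plateau generically gives too large an $r$, and we borrow her idea of comparing the height of the Standard Model potential with $r$. With a Jordan frame cutoff, however, an inflection point can also form on the plateau, at $\xi\phi^2\gg1$, where her bound does not apply. Critical solutions that fit the data have also been reported recently \cite{Geller}.

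Here we treat all of these regimes together, using inequalities that need only the shape of $\lambda(\mu)$. Near its minimum we write $\lambda\simeq\lambda_0+b\ln^2(\mu/\phi_0)$, as in \cite{BScrit,HKOP}, and define
\beq
V_c\equiv\frac{b\,\phi_0^4}{32e}.
\eeq
Our main result, eq.~(\ref{main}), is that $n_s$ lies strictly below its classical value once $V_c^{1/4}\geq3.6\times10^{16}$\,GeV. It holds for $a=0$, every $\kappa\geq0$ and every $\lambda_0$. Since $\lambda_0$ is the parameter controlled by the Higgs mass, no tuning of that mass can evade it.

In Section~\ref{sec:nonmin} we recast the slow-roll equations. In Section~\ref{sec:classical} we find conditions under which the classical predictions are upper bounds, and in Section~\ref{sec:quantum} we show that the quantum theory meets them. Section~\ref{sec:results} contains the results, their converse and the Standard Model numbers. We discuss their scope in Section~\ref{sec:discussion}.

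\section{Non-Minimal Inflation}
\label{sec:nonmin}

At large $\xi$ the Jordan frame kinetic term is negligible during inflation, as in \cite{DHW}. The theory then takes the form
\beq
S=\int d^4x\sqrt{-g}\left[\tfrac12 f\,\mathcal R-W(x)\right],\qquad f\equiv1+x,
\eeq
where $x=\xi\phi^2$ if $\kappa=0$. The Einstein frame potential is $V_E=W/f^2$, and the canonical field is $\sqrt{3/2}\,\ln f$. In terms of the slope $q\equiv d\ln V_E/d\ln f$, the first order slow-roll formulas are $\epsilon=q^2/3$ and
\beq
r=\frac{16}{3}q^2,\qquad 1-n_s=\frac23q^2-\frac43\frac{dq}{d\ln f},\qquad dN=\frac32\frac{d\ln f}{q}.
\label{sr}
\eeq
We work with these formulas throughout. A star denotes the pivot scale, where $n_s$ and $r$ are evaluated and where
\beq
V_{E*}=\tfrac32\pi^2\Delta_{\mathcal R}^2\,r,\qquad \Delta_{\mathcal R}^2=2.1\times10^{-9}.
\label{norm}
\eeq
Inflation ends at the point $x_e$ below which $q>\sqrt3$. By ``the trajectory'' we mean the interval $x_e\leq x\leq x_*$. We assume $q>0$ for $x\leq x_*$, so that the field can roll to the vacuum.

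The departure of $W$ from the classical form $W\propto x^2$ is measured by
\beq
T\equiv xW_x-2W,\qquad t\equiv-\frac{T}{2V_E},\qquad J\equiv-\frac{T}{W_x},
\eeq
where a subscript $x$ denotes a derivative. From $2+q=fW_x/W$ we have
\beq
q=\frac2x\left(1-\frac tf\right),\qquad \frac{q}{2+q}=\frac{1-J}{f}.
\label{qtJ}
\eeq
Thus $q>0$ requires $t<f$ and $J<1$. Differentiating the second relation gives
\beq
\frac{dq}{d\ln f}=-Kq\left(1+\frac q2\right),\qquad K\equiv1+\frac{fJ_x}{1-J},
\label{K}
\eeq
and therefore
\beq
1-n_s=\tfrac23q^2+\tfrac43Kq\left(1+\tfrac12q\right).
\label{tilt}
\eeq

Two inequalities follow for any $W$. First, eq.~(\ref{qtJ}) gives $t=f(2+q-fq)/2\leq(2+q)^2/(8q)$, so
\beq
r\,t_*\leq\tfrac23\,q_*(2+q_*)^2.
\label{local}
\eeq
Second, eqs.~(\ref{sr}) and (\ref{qtJ}) give
\beq
\frac{dN}{d\ln x}=\frac34\,\frac{x^2}{x-(t-1)}\geq3(t-1),
\label{delay}
\eeq
because $x^2\geq4(t-1)[x-(t-1)]$. So a large $t$ is forbidden at the pivot, and it costs many e-foldings afterwards.

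\section{Classical Analysis}
\label{sec:classical}

For constant $\lambda$ we have $T=0$, $K=1$ and $q=2/x$. Inflation ends at $x_c=2/\sqrt3$, and
\beq
N_\cl(q)=\frac34\left[x-x_c-\ln\frac{1+x}{1+x_c}\right]_{x=2/q},\qquad 1-n_\cl=\frac43q(1+q).
\label{class}
\eeq
Eliminating $q$ defines $n_\cl(N)$ and $r_\cl(N)$. For $N=50,\,55,\,60$ these are
\beq
n_\cl\simeq0.9616,\ 0.9650,\ 0.9678,\qquad 10^3\,r_\cl\simeq4.2,\ 3.5,\ 3.0.
\eeq

The function $K$ lets us compare any other potential with this one. Suppose that $K>1$ on the trajectory. Then $q$ is monotonic, and eqs.~(\ref{sr}) and (\ref{K}) give $dN=dN_\cl(q)/K$. Hence $N<N_\cl(q_*)$. Since $N_\cl$ decreases with $q$,
\beq
K>1\quad\Longrightarrow\quad r<r_\cl(N).
\label{comp1}
\eeq

If in addition $K$ is largest at the pivot, and $N\geq50$, we claim that
\beq
1<K\leq K_*\quad\Longrightarrow\quad n_s<n_\cl(N).
\label{comp2}
\eeq
To see this, note first that now $K_*N\geq N_\cl(q_*)$. For $1\leq c\leq K_*$ define $\bar q(c)\geq q_*$ by
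\beq
\bar q(1+\bar q)=c\,q_*\left(1+\tfrac12q_*\right)+\tfrac12q_*^2.
\label{qbar}
\eeq
Then $\bar q(1)=q_*$, and by eq.~(\ref{tilt}) $\bar q(K_*)$ is the classical slope whose index is $n_s$. Suppose that $n_s\geq n_\cl(N)$. It follows that $N_\cl(\bar q(K_*))\geq N$, and that $\bar x\equiv2/\bar q>40$ for all $c$.

Eq.~(\ref{qbar}) implies $c\,q_*(1+q_*/2)\geq\bar q(1+\bar q/2)$. Using $dN_\cl/dq=-3/[q^2(2+q)]$, we find
\beq
\frac{d}{dc}\big[c\,N_\cl(\bar q)\big]\leq N_\cl(\bar q)-\frac{3}{2\bar q(1+2\bar q)}
=N_\cl(\bar q)-\frac34\,\frac{\bar x^2}{\bar x+4}<0.
\eeq
The last step holds because $N_\cl<\frac34(\bar x-4)$ for $\bar x>40$. Therefore $K_*N_\cl(\bar q(K_*))<N_\cl(q_*)\leq K_*N$. This contradiction proves eq.~(\ref{comp2}).

\section{Quantum Analysis}
\label{sec:quantum}

We now let $\lambda$ run. We consider two families: $a=0$ with any $\kappa\geq0$, and $\kappa=0$ with any $0\leq a\leq1$. A prime denotes $d/d\ln\mu^2$, and we define
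\beq
L\equiv\ln\frac{\phi_0^2}{\mu^2},\qquad \ell\equiv\frac{\lambda''}{|\lambda'|},\qquad r_c\equiv\frac{2V_c}{3\pi^2\Delta_{\mathcal R}^2}.
\eeq
Our assumptions are the following.
\begin{itemize}
\item[(i)] $\lambda'(\phi_0)=0$ and $\lambda''(\phi_0)=b/2$. From $\phi_0$ down to the smaller of $\phi_0/5$ and $\mu(x_e)$, we have $\lambda''>0$ and $-\lambda''/12\leq\lambda'''\leq0$.
\item[(ii)] $r_c\geq3/2$, which holds if $V_c^{1/4}\geq3.6\times10^{16}$\,GeV.
\item[(iii)] Inflation is single-field slow roll, with $dx/d\phi>0$ and $q>0$ between the vacuum and the pivot.
\item[(iv)] $50\leq N\leq60$ and $r\leq0.04$.
\end{itemize}
Assumption (i) says that the $\beta$-function is increasing and mildly concave, as it is in the Standard Model (see \ref{app:SM}). We assume nothing about $\lambda_0$, or about the running above $\phi_0$.

For $L>0$, integrating the bounds on $\lambda'''$ gives
\beq
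|\lambda'|\geq\frac{bL}{2},\qquad 12\left(1-e^{-L/12}\right)\leq\frac1\ell\leq L,\qquad \ell'=\ell^2+\frac{\lambda'''}{|\lambda'|}\leq\ell^2.
\label{shape}
\eeq
In particular, $\ell\geq2$ for $L\leq1/2$, while $\ell<1$ for $L\geq2$ and $\ell<2/5$ for $L\geq2.81$.

Let us find $T$ and $J$, starting with $a=0$. The $\mathcal R^2$ term can be traded for the field $x$, giving $W=\frac14\lambda\phi^4+(x-\xi\phi^2)^2/(16\kappa)$. The Higgs field then follows the minimum of $W$ at fixed $x$ \cite{Ema,HSY}. With $\Theta\equiv2\lambda+\lambda'$, this yields
\beq
x=\xi\phi^2\left(1+\frac{2\kappa\Theta}{\xi^2}\right),\qquad W_x=\frac{\phi^2\Theta}{4\xi},\qquad T=\frac14\lambda'\phi^4.
\eeq
These formulas hold for $\kappa=0$ too, and $q>0$ implies $\Theta>0$. Below $\phi_0$ we have $J=\xi\phi^2|\lambda'|/\Theta$ and $\Theta'=-(2-\ell)|\lambda'|$. Hence
\beq
(\ln x)'=1-h,\qquad(\ln J)'=1-\ell+h_0,
\label{logs}
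\eeq
where
\beq
h_0\equiv-\frac{\Theta'}{\Theta},\qquad h\equiv-\frac{2\kappa\Theta'}{\xi^2+2\kappa\Theta}.
\eeq
Assumption (iii) gives $h<1$. If $\ell\geq2$ then $h\leq0$. If $\ell<1$ then $0\leq h\leq h_0$, and so $J_x>0$.

In the second family, $\kappa=0$, we have $T=\frac14(1+ax)\lambda'\mu^4$ and $(\ln x)'=1+ax$. Again $J_x>0$ when $\ell<1$, as shown in \ref{app:cutoff}. Both families therefore satisfy
\beq
(\ln x)'\geq1\quad\mbox{for }0<L\leq\tfrac12,\qquad\qquad K>1\quad\mbox{for }L\geq2.
\label{both}
\eeq
Moreover $V_E\leq V_{E*}$ for $x\leq x_*$. Eqs.~(\ref{norm}) and (\ref{shape}) then give, at all such points with $L\geq0$,
\beq
t\geq\frac{r_c}{r}\,\theta(L),\qquad\theta(L)\equiv2eL\,e^{-2L}.
\label{tlow}
\eeq
The function $\theta$ has a single maximum, $\theta(1/2)=1$.

We can now locate the pivot by excluding three ranges of $L_*$.

First suppose that $0.04\leq L_*\leq2$. In this range $\theta>0.199$, so $rt_*>0.29$. But $r\leq0.04$ means $q_*<0.0867$, and eq.~(\ref{local}) gives $rt_*<0.26$. This range is excluded.

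Next suppose that $L_*<0.04$, which includes every pivot above the minimum of $\lambda$. The field must then pass through $L=1/2$. There $f>t\geq r_c/r\geq37.5$, so $x>36.5$. From that point on $t\geq0$, so $q\leq2/x$ and $x_e\leq x_c$. The rest of inflation thus lasts at least as long as classical inflation from $x=36.5$, which is more than $24$ e-foldings. The stretch $0.04\leq L\leq1/2$ adds, by eqs.~(\ref{delay}), (\ref{both}) and (\ref{tlow}), at least
\beq
3\int_{0.04}^{1/2}\left(37.5\,\theta-1\right)dL>3\,(37.5\times0.355-0.46)>38.
\eeq
Hence $N>62$, and this range is excluded too. We conclude that $L_*>2$, so that
\beq
K>1\quad\mbox{on the whole trajectory}.
\label{step1}
\eeq

Finally suppose that $2<L_*\leq2.81$ and $n_s\geq0.96$. Since $K_*>1$, eq.~(\ref{tilt}) gives $q_*(1+q_*)<0.03$. Eq.~(\ref{local}) then gives
\beq
rt_*\leq\tfrac83q_*(1+q_*)+\tfrac23q_*^3<0.081,
\eeq
whereas eq.~(\ref{tlow}) gives $rt_*\geq\frac32\theta(2.81)>0.083$. Therefore
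\beq
n_s\geq0.96\quad\Longrightarrow\quad\ell<2/5\ \mbox{ on the whole trajectory}.
\label{step2}
\eeq

It remains to show that $K$ is largest at the pivot when $a=0$ and $n_s\geq0.96$. With $\ell<2/5$ we have $\Theta''\leq2\lambda''\leq|\Theta'|/2$, and so
\beq
h'\geq h^2-\tfrac12h,\qquad h_0'\geq h_0^2-\tfrac12h_0.
\eeq
Eq.~(\ref{logs}) gives $xJ_x=J(1-\ell+h_0)/(1-h)$. Using $\ell'\leq4/25$ and $0\leq h\leq h_0$,
\begin{align}
(\ln xJ_x)'&=1-\ell+h_0+\frac{h_0'-\ell'}{1-\ell+h_0}+\frac{h'}{1-h}\nonumber\\
&\geq\frac35+h_0-\frac{4/25+h_0/2}{3/5+h_0}-\frac{h_0}{2}\nonumber\\
&\geq\frac35+h_0-\frac4{15}-\frac{7h_0}{18}-\frac{h_0}{2}\ \geq\ \frac13.
\end{align}
Since $0<(\ln x)'\leq1$, it follows that
\beq
\frac{d\ln(xJ_x)}{d\ln x}\geq\frac13,\qquad\frac{d\ln J}{d\ln x}\geq\frac35.
\label{growth}
\eeq
The first inequality implies
\beq
fJ_x\leq(fJ_x)_*\,\frac{\psi(x)}{\psi(x_*)},\qquad\psi(x)\equiv\frac{1+x}{x^{2/3}}.
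\label{psi}
\eeq

The function $\psi$ has a single minimum, at $x=2$, so we need only compare the two ends of the trajectory. At the pivot, eqs.~(\ref{qtJ})--(\ref{tilt}) and (\ref{growth}) give
\beq
1-n_s\geq\frac83\,\frac{1-J+fJ_x}{f}\geq\frac83\,\frac{1-2J/5}{f}\geq\frac{8}{5f}.
\eeq
Thus $x_*\geq39$ and $\psi(x_*)>3$. At the other end, $x_e\leq x_c$ and $J_e\leq(x_c/39)^{3/5}<1/8$. Setting $q=\sqrt3$ in eq.~(\ref{qtJ}) then gives $x_e>0.8$, so $\psi(x_e)<2.1$.

Hence $fJ_x$ is largest at the pivot. So is $1/(1-J)$, and we obtain $K\leq K_*$.

\section{Results and Predictions}
\label{sec:results}

We now combine the last two sections. Eqs.~(\ref{comp1}) and (\ref{step1}) bound $r$. If $n_s\geq0.96$ and $a=0$, eq.~(\ref{comp2}) applies. If $n_s<0.96$, then $n_s<n_\cl(50)$ already. Under assumptions (i)--(iv) we have therefore proved
\beq
\boxed{\ n_s<n_\cl(N),\qquad r<r_\cl(N)\qquad(a=0,\ \kappa\geq0).\ }
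\label{main}
\eeq
For the other cutoffs $K$ need not peak at the pivot, and a separate argument, given in \ref{app:cutoff}, yields
\beq
n_s<1-\frac{1.65}{N},\qquad r<r_\cl(N)\qquad(\kappa=0,\ 0\leq a\leq1).
\label{main2}
\eeq
For $N=55$ the two ceilings are $0.965$ and $0.970$. In both families eq.~(\ref{step1}) shows that $\epsilon$ grows monotonically after the pivot. The slow-roll spectrum therefore has no peak on small scales.

Some lower bound on $r_c$ is necessary, and we can find how small it could be. Take $a=\kappa=0$ and $\lambda=\lambda_0+b\ln^2(\phi/\phi_0)$. Define
\beq
x_0\equiv\xi\phi_0^2,\qquad y\equiv x/x_0=e^{-L},\qquad k\equiv bx_0/(4\lambda_0)>0,
\eeq
and let $N\to\infty$ at fixed $k$ and $y_*$. To leading order, $t=-kxy\ln y$ and $q=2\omega/x$, with $\omega\equiv1+ky\ln y$. Dropping stars and writing $I\equiv\int_0^y d\tilde y/\omega(\tilde y)$, we find $N=3x_0I/4$ and
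\beq
\nu\equiv\frac{N(1-n_s)}{2}=\left(\frac1y-k\right)I,\qquad
\frac{N^2r}{12}=\left(\frac{\omega I}{y}\right)^2,\qquad
Nr_c=\frac{8kI\omega^2}{e\,y^2}.
\label{largeN}
\eeq
The last relation follows from $t_*=(r_c/r)\theta(L_*)$. The classical value is $\nu=1$. At this order, all the curves traced out by varying the Higgs mass form a single family labelled by $Nr_c$. This extends the solution for linear running in \cite{BKS}.

Let us ask when a red spectrum can lie above the classical one, $0<\nu<1$. Put $m\equiv ky$, so that $\omega=1-mL$ and $m<1$. Jensen's inequality gives
\beq
\frac Iy>\frac{1}{1-m(L/2+1/4)},
\eeq
so $\nu>1$ whenever $L\geq3/2$. For $1\leq L\leq3/2$ the integrand of $I$ is increasing, so $I\leq y/\omega$ and
\beq
Nr_c\leq\frac8e\,m(1-mL)e^{2L}\leq\frac{2e^{2L-1}}{L}\leq\frac{4e^2}{3}.
\eeq
For $L=1-\delta<1$, the minimum of $\omega(\tilde y)$ is $1-me^{-\delta}\geq\omega/(1+\delta)$. Since $m\omega\leq\frac14+\delta$, this gives
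\beq
Nr_c\leq8e\,(1+\delta)\left(\tfrac14+\delta\right)e^{-2\delta}\leq9.
\eeq
Conversely, take $y=1/e$ and $0<k\leq1$. Then $I<1/(e-k)$, so $0<\nu<1$. Along this line $Nr_c$ runs continuously from $0$ to more than $4$, because $I>1/e+3/(4e^2)$ at $k=1$. Thus, to leading order in $1/N$,
\beq
\mbox{a rise in $n_s$ is possible if }r_c\leq4/N,\ \mbox{ and impossible if }r_c\geq10/N.
\label{criterion}
\eeq
For $N=55$ the change occurs at $V_c^{1/4}$ between $1.7$ and $2.1\times10^{16}$\,GeV. The threshold in (ii), which holds at finite $N$ and for a much wider class of models, is within about a factor of two of this in energy.

Away from the instability $k$ is small, and eq.~(\ref{largeN}) reduces to
\beq
n_s-n_\cl\simeq\frac{b}{3\lambda_0}\left(\frac32-L_*\right).
\label{linear}
\eeq
The shift changes sign at $\phi_*=e^{-3/4}\phi_0$, before $\lambda$ reaches its minimum.

We now turn to the Standard Model, where we rely on published inputs and estimates. For $\xi=0$, and a top mass tuned to give an inflection point, $T$ is stationary at that point and equals $-2V_i$, with $V_i$ the height of the potential. Assumption (i) implies $|\lambda'|\leq\frac12bLe^{L/12}$, and hence $V_c\leq V_i\leq\frac{24}{23}V_c$. The height $V_i$ is gauge independent, and its NNLO value is \cite{IM,Masina}
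\beq
\log_{10}(V_i^{1/4}/{\rm GeV})=16.77\pm0.11_{\alpha_s}\pm0.05_{m_h}\pm0.08_{\rm th},
\label{Vi}
\eeq
at $m_t\simeq171.1$\,GeV and $\alpha_s(m_Z)=0.1181$. The central value corresponds to $r_c\approx10$. For comparison, the threshold in (ii) is $16.55$ on this scale, and the upper threshold in eq.~(\ref{criterion}) is $16.32$.

The scale $\phi_0$ depends only weakly on the Higgs mass, and grows by a factor of about $e$ for each GeV added to the top mass (see \ref{app:SM}). We estimate that (ii) holds for
\beq
m_t\gtrsim170.6\,{\rm GeV}+0.5\,{\rm GeV}\left(\frac{\alpha_s(m_Z)-0.1181}{0.0009}\right),
\label{mt}
\eeq
with a theoretical uncertainty of a few tenths of a GeV. The measured pole mass quoted in \cite{McDonald} is $172.1\pm0.6$\,GeV. For tops lighter than eq.~(\ref{mt}), the measured Higgs mass gives $\lambda_0\gtrsim3\times10^{-3}$ \cite{Buttazzo}. The prefactor in eq.~(\ref{linear}) is then only about $0.002$ or less.

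These estimates also suggest why earlier results differ. Ref.~\cite{DHW} used the RG improved tree potential with the running coupling evaluated at $\phi$. This omits a finite one-loop term, whose importance for $V_i$ was stressed in \cite{IM}. Omitting it lowers $\phi_0$ by a factor of about six and $r_c$ by about $10^3$, into the region where eq.~(\ref{criterion}) allows a rise. Similarly, Ref.~\cite{Geller} places $\phi_0$ at the zero of the $\beta$-function of the running coupling. Its central values give $r_c\approx2\times10^{-3}$, so its solutions lie outside assumption (ii). The Jordan frame results of \cite{McDonald} include the finite term, and all of them obey eq.~(\ref{main}).

\section{Discussion}
\label{sec:discussion}

The relation between the Higgs mass and the spectral index found in \cite{DHW} is one of two possible behaviors, and the scale $V_c$ decides between them. \emph{When $V_c$ is as large as Standard Model calculations indicate, running with a Jordan frame cutoff can only lower the spectral index.} The reason is that raising $n_s$ requires inflation to reach the region where $\lambda$ levels off. Just below that region $t$ is large, and the field either meets a barrier or rolls for too long.

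The proof uses no loop expansion. It therefore survives higher order corrections, provided that they preserve (i) and (ii). It also survives any constant threshold shift of $\lambda$, such as might be introduced to rescue a metastable potential. An $\mathcal R^2$ term does not help either, as long as the motion remains single-field. For $N=55$, the ceiling in eq.~(\ref{main}) lies $2.7\sigma$ below the central value of \cite{SPT}. The weaker ceiling in eq.~(\ref{main2}) is compatible with present data.

The limits of the result should be kept in view. We have used first order slow roll and large $\xi$, and have treated $\kappa$ as a constant. We have not covered two-field motion, inertial passage over a barrier, or higher dimension operators that change the shape of $\lambda$. The inputs (i) and (ii) are estimated for the Standard Model, not proved. In particular, (ii) would fail at the critical top mass if eq.~(\ref{Vi}) moved down by about $1.5$ times its combined quoted error.

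Within these limits, a confirmed value of $n_s$ above the ceiling would carry definite information about particle physics. Corrections to the Higgs potential that only shift $\lambda$ could not explain it. They would have to lower the scale at which $\lambda$ stops falling, or change the shape of its running. A detection of $r$ between $0.0042$ and $0.04$ would have the same implication for every cutoff considered here.

\appendix

\section{General Cutoffs}
\label{app:cutoff}

Here we take $\kappa=0$ and $0\leq a\leq1$, and work below $\phi_0$. Define
\beq
\zeta\equiv\frac1x,\quad z\equiv\frac{|\lambda'|}{\lambda},\quad\Sigma\equiv\frac{1+\zeta}{a+\zeta}\geq1,\quad A\equiv1-\ell+z,\quad v\equiv\frac tf=\frac{\Sigma z}{2}<1.
\eeq
A dot denotes $d/d\zeta$. We use $d\ln\mu^2/d\zeta=-1/(a+\zeta)$ and $z'=z(z-\ell)$.

First, $1/J=2(a+\zeta)/z-\zeta$ has $\zeta$-derivative $1+2(1-\ell)/z$. Hence $J_x>0$ for $\ell<1$, as used in Section~\ref{sec:quantum}.

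To prove eq.~(\ref{main2}), suppose instead that $1-n_s\leq1.65/N$. Then eq.~(\ref{step2}) gives $\ell<2/5$ on the trajectory. Let $H\equiv fq/2=(1+\zeta)(1-v)$, so that $dN=\frac34\,dx/H$, and let
\beq
Y\equiv\Sigma A-1=\Sigma(1-\ell)+2v-1.
\eeq
Since $(1+\zeta)\dot v=-vY$, we have
\beq
\dot H=1-v+vY\geq1-\tfrac75v+2v^2\geq\max\left(\tfrac34,\ \tfrac85v^2\right).
\label{Hdot}
\eeq
Differentiating again,
\beq
(1+\zeta)\ddot H=v\left[1+2Y-Y^2-\Sigma^2(A+A')\right].
\eeq
From $\ell'\leq\ell^2$ we get $A+A'\geq A^2-z(1-\ell)+\ell(1-2\ell)\geq A^2-z(1-\ell)$. Therefore
\beq
(1+\zeta)\ddot H\leq2v\left[v(Y+1-2v)-Y^2\right]\leq2v^2\left(1-\tfrac74v\right)<\tfrac1{10}.
\eeq
On the trajectory, then, $H\leq H_1+\zeta^2/20$, where $H_1\equiv H_*+\dot H_*(\zeta-\zeta_*)$.

Next we collect some bounds at the pivot, dropping stars. With $w\equiv1-v$, eq.~(\ref{sr}) gives
\beq
d\equiv\tfrac38(1-n_s)=\zeta(H+\zeta\dot H)-\zeta^2vw=\zeta w+\zeta^2\dot H+\zeta^2w^2,
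\label{d}
\eeq
and by hypothesis $d<0.0124$. Eq.~(\ref{Hdot}) gives $x^2d\geq3/4$, so $x>7$. It also gives $\dot H\geq\frac85-\frac{13}{5}w$, so $x^2d\geq xw+\dot H\geq\frac85$ and hence $x>11$. Furthermore,
\beq
\zeta^2vw\leq\zeta v\left(d-\tfrac85\zeta^2v^2\right)\leq\tfrac23\,d\sqrt{5d/24}<0.034\,d.
\label{small}
\eeq

Now let $\tilde H=H$ for $x_c\leq x\leq x_*$, and $\tilde H=H_1$ for $0<x<x_c$. The second interval contributes at most $x_c^2/[2\dot H_*(1-x_c/x_*)]<1$ to $\int dx/\tilde H$. Since $x_e\leq x_c$,
\beq
\int_0^{x_*}\frac{dx}{\tilde H}\leq\frac43N+1.
\eeq
Eqs.~(\ref{d}) and (\ref{small}), with $x_*^2d\geq8/5$ and $x_*>11$, give
\begin{align}
\int_0^{x_*}x\tilde H\,dx&\leq\frac{x_*^2}{2}\left(H_*+\zeta_*\dot H_*\right)+\frac{\ln x_*}{20}\nonumber\\
&\leq\frac{x_*^3d}{2}\left(1.034+\frac{\ln x_*}{16x_*}\right)<1.05\,\frac{x_*^3d}{2}.
\end{align}
By the Cauchy--Schwarz inequality, the product of these two integrals is at least $(\int_0^{x_*}\sqrt x\,dx)^2=4x_*^3/9$. Hence, for $N\geq50$,
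\beq
1-n_s>\frac{16/9}{1.05\,(N+3/4)}>\frac{1.66}{N}.
\eeq
This contradicts our supposition and proves eq.~(\ref{main2}).

\section{Standard Model Running}
\label{app:SM}

This appendix gives one-loop estimates in support of (i) and eq.~(\ref{mt}). They play no part in the proofs.

For small $\lambda$, the terms linear in $\lambda$ cancel against wave-function renormalization, leaving
\beq
\beta\equiv\frac{d\lambda}{d\ln\mu}\simeq\frac{1}{16\pi^2}\left[\frac38\left(3g^4+2g^2g_Y^2+g_Y^4\right)-6y_t^4\right].
\eeq
The couplings run according to
\begin{gather}
16\pi^2\frac{d\ln y_t}{d\ln\mu}=\frac92y_t^2-8g_s^2-\frac94g^2-\frac{17}{12}g_Y^2,\\
16\pi^2\frac{d\ln(g_Y,\,g,\,g_s)}{d\ln\mu}=\left(\frac{41}{6}g_Y^2,\ -\frac{19}{6}g^2,\ -7g_s^2\right).
\end{gather}
At the Planck scale, Ref.~\cite{Buttazzo} finds $(g_Y,g,g_s)\simeq(0.477,\,0.506,\,0.487)$ and
\beq
y_t=0.3825+0.0051\left(\frac{m_t}{\rm GeV}-173.34\right)-0.0021\,\frac{\alpha_s(m_Z)-0.1184}{0.0007}.
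\label{yt}
\eeq
For $m_t=171.1$\,GeV these give $d\beta/d\ln\mu\approx4\times10^{-5}$ and $\lambda'''/\lambda''\approx-0.025$. At $10^{14}$\,GeV the ratio is about $-0.04$. The overall wave-function factor changes it by roughly $0.01$. These values lie inside the range $[-1/12,0]$ required by (i).

A change in $y_t$ moves the zero of $\beta$ by
\beq
\delta\ln\phi_0\simeq\frac{24y_t^4}{16\pi^2\,d\beta/d\ln\mu}\,\delta\ln y_t\approx80\,\delta\ln y_t,
\eeq
which is about one unit per GeV of top mass. Together with eqs.~(\ref{Vi}) and (\ref{yt}), this gives eq.~(\ref{mt}). The suppression of physical Higgs loops at large field values \cite{DHW,Allison} is not included in eq.~(\ref{Vi}). It lowers $y_t$ by several parts in $10^3$, and so moves the bound in eq.~(\ref{mt}) up by a few tenths of a GeV.

Finally, the top loop contributes the finite term $-3y_t^4[\ln(y_t^2/2)-3/2]/16\pi^2$ to the effective coupling. Because the running of $y_t$ dominates $d\beta/d\ln\mu$, this term raises $\ln\phi_0$ by about $\frac12[1-\ln(y_t^2/2)]\approx1.8$. This is the factor of six quoted in Section~\ref{sec:results}.

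\begin{thebibliography}{99}
\bibitem{SPT} E.~Camphuis et al.\ (SPT-3G), arXiv:2506.20707.
\bibitem{BK} P.~A.~R.~Ade et al.\ (BICEP/Keck), arXiv:2110.00483.
\bibitem{Salopek} D.~S.~Salopek, J.~R.~Bond and J.~M.~Bardeen, Phys.\ Rev.\ D 40 (1989) 1753.
\bibitem{BS} F.~L.~Bezrukov and M.~Shaposhnikov, Phys.\ Lett.\ B 659 (2008) 703.
\bibitem{BMS} F.~L.~Bezrukov, A.~Magnin and M.~Shaposhnikov, Phys.\ Lett.\ B 675 (2009) 88.
\bibitem{HKNO} Y.~Hamada, H.~Kawai, Y.~Nakanishi and K.~Oda, arXiv:1610.05885.
\bibitem{Ema} Y.~Ema, arXiv:1701.07665.
\bibitem{GT} D.~Gorbunov and A.~Tokareva, arXiv:1807.02392.
\bibitem{BKS} A.~O.~Barvinsky, A.~Yu.~Kamenshchik and A.~A.~Starobinsky, JCAP 11 (2008) 021.
\bibitem{DHW} A.~De Simone, M.~P.~Hertzberg and F.~Wilczek, Phys.\ Lett.\ B 678 (2009) 1, arXiv:0812.4946.
\bibitem{Allison} K.~Allison, JHEP 02 (2014) 040.
\bibitem{Salvio} A.~Salvio, arXiv:1308.2244.
\bibitem{BScrit} F.~Bezrukov and M.~Shaposhnikov, Phys.\ Lett.\ B 734 (2014) 249.
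\bibitem{HKOP} Y.~Hamada, H.~Kawai, K.~Oda and S.~C.~Park, arXiv:1408.4864.
\bibitem{FP} J.~Fumagalli and M.~Postma, arXiv:1602.07234.
\bibitem{McDonald} J.~McDonald, arXiv:2612.15398.
\bibitem{Masina} I.~Masina, Phys.\ Rev.\ D 98 (2018) 043536.
\bibitem{Geller} S.~R.~Geller, S.~Gutierrez-Lara, D.~I.~Kaiser and T.~Steingasser, arXiv:2610.17211.
\bibitem{HSY} M.~He, A.~A.~Starobinsky and J.~Yokoyama, arXiv:1804.00409.
\bibitem{IM} G.~Iacobellis and I.~Masina, arXiv:1604.06046.
\bibitem{Buttazzo} D.~Buttazzo et al., arXiv:1307.3536.
\end{thebibliography}

\end{document}
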